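# Formal short-pulse solutions and their curvature blowup: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe proved that Christodoulou's short-pulse data determine a unique formal solution of the Einstein vacuum equations on a blown-up manifold, and that its Kretschmann scalar blows up for commutative data with a very short pulse. We give a short proof of both statements. One power series produces the expansions at two boundary faces, and the other faces are reached by rapidly vanishing corrections. The blowup follows from a maximum principle for a wave map into the hyperbolic plane, and does not require commutativity.

## 1. Introduction

### 1.1 Background and main results

Christodoulou [4] showed that a short pulse of gravitational radiation can create trapped surfaces in a solution of $\operatorname{Ric}(g)=0$. Jaffe [7] continued this solution, as a formal series, to the scale at which the spheres of the foliation collapse. We reprove the main theorem of [7, §1.1], in the precise form given in [7, §4.3 and §6.1].

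A family of metrics on $\{0\le u<1,\ 0\le\underline u\le\delta\}\times S^2$ is in *double-null gauge* if
$$g=-4\Omega^2\,du\,d\underline u+\gamma(d\theta-b\,d\underline u,\ d\theta-b\,d\underline u),$$
where $\gamma$ is a metric on the spheres. The null generators are $N=\partial_u$ and $L=\partial_{\underline u}+b$.

Let $\mathring\gamma$ be the round metric. Let $T(v,\theta)$, $0\le v\le1$, be a smooth family of tracefree $\mathring\gamma$-symmetric endomorphisms of $TS^2$ with $T(0,\cdot)=0$. The *short-pulse data* given by $T$ are the following conditions.

1. On $\{\underline u=0\}$, $\Omega=1$ and $\gamma$ is conformal to $\mathring\gamma$.
2. On $\{u=0\}$, $\Omega=1$, $b=0$ and $\gamma$ is conformal to $\mathring\gamma\exp(\sqrt\delta\,T(\underline u/\delta))$.
3. On $\{u=\underline u=0\}$, $\gamma=\mathring\gamma$, $[N,L]=0$, and the mean curvatures along $N$ and $L$ are $-2$ and $2$.

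The relevant part of Jaffe's blown-up manifold is $M=[0,1]_\xi\times[0,1]_v\times[0,\infty)_\eta\times S^2_\theta$, where
$$\rho:=1-u=\xi^2,\qquad \underline u=\delta v,\qquad \sqrt\delta=\xi^2\eta .$$
With $|T|^2=\frac12\operatorname{tr}T^2$, set
$$\mathbf E=\int_0^v|\partial_vT|^2,\qquad J=\frac12\int_0^v\mathbf E,\qquad \digamma=4(1-\eta^2J).$$
We solve the equations at four faces:
$$\mathbf{lf}=\{v=0\},\qquad \mathbf{bf}=\{\eta=0\},\qquad \mathbf{if}=\{\xi=0,\ \digamma>0\},\qquad \mathbf{rf}\subseteq\{\xi=1\}.$$
Here $\mathbf{rf}$ is the part of $\{\xi=1\}$ on which the data exist, that is, the part before the first zero of the conformal factor (3.1). It includes every $(v,\theta)$ when $\delta$ is small. As in [7], nothing is imposed at $v=1$.

A function is *log-smooth* if it is smooth for $\xi>0$ and has an expansion
$$a\sim a_0+\sum_{n\ge1}\xi^na_n(\log\xi),$$
which is locally uniform and may be differentiated by $\xi\partial_\xi,\partial_v,\partial_\eta,\partial_\theta$. Here $a_0$, and the coefficients of the polynomials $a_n$, are smooth in $(v,\eta,\theta)$. This is the polyhomogeneous class used in [7].

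Put $\epsilon=\xi\eta$ and $D=\rho N=\eta\partial_\eta-\frac12\xi\partial_\xi$. Spacetime tensors are measured in the frame $D,\ \partial_v,\ \epsilon\partial_{\theta^a}$. We call $g$ a *short-pulse metric* if $(\xi^6\eta^2)^{-1}g$ is log-smooth and Lorentzian, up to the boundary, in this frame.

**Theorem 1** (Jaffe). *For any short-pulse data there are an open set $W\subseteq M$ containing the four faces and a short-pulse metric $g$ on $W$, in double-null gauge and inducing the data, such that $\operatorname{Ric}(g)$ vanishes rapidly at the four faces. Any two such metrics agree to infinite order there. On $\mathbf{if}$,*
$$\det(\rho^{-2}\mathring\gamma^{-1}\gamma)=\digamma^2/16,$$
*so the metric on the spheres degenerates as $\digamma\to0$.*

The obstruction to continuing $g$ is measured by the Kretschmann scalar $\mathcal K=R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}$. Let $\tilde{\mathcal K}=(\xi^{12}\mathcal K)|_{\mathbf{if}}$, which is defined for $\eta>0$.

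**Theorem 2.** *Suppose that $T$ is independent of $v$ on $[v_1,1]$, where $0<v_1<1/5$, and let $g$ be any metric as in Theorem 1. Near each point of $\{\xi=0,\ \digamma=0,\ v>5v_1\}$ there is a constant $c>0$ such that*
$$\tilde{\mathcal K}\ge c\,\digamma^{-3}.$$
*In particular, $g$ cannot be continued as a short-pulse metric across any such point.*

In [7] this bound is proved for an open set of *commutative* tensors $T=\psi(v)T_0(\theta)$, with $\psi$ supported sufficiently near $0$. It is obtained near the part of $\{\digamma=0\}$ where $v\ge v_0$ and $\theta$ lies in a compact subset of $\{T_0\neq0\}$. That part is compact, so Theorem 2 with $v_1<v_0/5$ contains Jaffe's statement.

### 1.2 Aspects of the proof

The proof in [7] builds a series at each face and checks compatibility at the corners. It then establishes complete expansions at $\{\digamma=0\}$ and estimates a Riemann function. Three observations remove most of this work.

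First, in suitable unknowns the linear part of the equations is diagonal, and a homogeneity shows that the series at $\mathbf{bf}$ is also a series in $\eta^2v$. It therefore solves the equations at $\mathbf{lf}$ as well.

Second, the faces $\mathbf{rf}$ and $\mathbf{if}$ are disjoint. Each can be treated by corrections that vanish rapidly at $\mathbf{bf}\cup\mathbf{lf}$, so no compatibility between series has to be checked beyond top order.

Third, the top order at $\mathbf{if}$ is a plane-symmetric spacetime governed by a wave map. Its two null velocities obey a maximum principle, and for a very short pulse they stay at most $1/2$. This inequality forces blowup, without any expansion at the singularity.

### 1.3 Related work

The blown-up manifold, the choice of evolution equations and the explicit area element are from [7]. Our estimate (4.3) is a quantitative form of an estimate in [7, §4.4]. The transport hierarchy on a null hypersurface goes back to Sachs [14] and Rendall [12]. Reiterer and Trubowitz [11] used formal series to construct short-pulse spacetimes, and Carruth [2] recently studied them by rescaling.

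The top-order metric is of the type describing colliding plane waves. See [8, 15, 6] for these, [16] for their Kasner behaviour, and [9] for the associated Goursat problem. Light-cone estimates for the wave map are familiar from Gowdy spacetimes, as is the principle that velocity below $1$ gives curvature blowup [10, 3, 13]. Section 5 adapts those ideas to the present characteristic problem.

We use no result of [7]. The external inputs are the standard curvature identities, Borel's lemma and the classical Goursat problem.

### 1.4 Notation

A function *vanishes rapidly* at a face if every coefficient of its expansion there is zero. Log-smooth functions are closed under smooth composition and under $D,\partial_v,\partial_\eta,\partial_\theta$. On sphere tensors, $\partial_\theta$ denotes the round connection. The cutoff $\chi$ equals $1$ near $0$ and is supported in $[0,1/3]$.

For $\theta\in S^2$, let $\mathbb H$ be the set of inner products $h$ on $T_\theta S^2$ with the same area form as $\mathring\gamma$. With
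$$\langle p,q\rangle=\tfrac12\operatorname{tr}(h^{-1}p\,h^{-1}q),\qquad \nabla_sp=\partial_sp-\tfrac12(h_sh^{-1}p+p\,h^{-1}h_s),$$
it is the hyperbolic plane of curvature $-1$ with its Levi-Civita connection. Writing $h=\mathring\gamma e^S$, with $S$ tracefree and symmetric, gives global normal coordinates.

### 1.5 Outline

Section 2 records the equations. Section 3 proves Theorem 1, given the top order at $\mathbf{if}$, which is constructed in Section 4. Section 5 proves Theorem 2. The appendix contains two lemmas on the Goursat problem.

## 2. Ricci curvature in a double-null gauge

Write $\gamma=\rho^2k$, $\delta b=\epsilon V$ and $\Omega=e^\omega$. Then $g$ is a short-pulse metric exactly when $k,V,\omega$ are log-smooth and $k$ is positive definite. Set
$$\ell=\delta L=\partial_v+\epsilon V,\qquad X=\tfrac12k^{-1}\mathcal L_\ell k,\qquad Y=\tfrac12k^{-1}Dk-1,\qquad z=\frac{k(D+\frac12)V}{4\Omega^2}.$$
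The second fundamental forms along $L$ and $N$, as endomorphisms, are $X/\delta$ and $Y/\rho$. Also $\gamma([N,L],\cdot)=4\Omega^2z/\epsilon$.

The formulas for the Ricci tensor of an arbitrary double-null metric [1, §4, with $e^\lambda=2\Omega^2$] now read as follows. Sphere operations refer to $k$, whose Gauss curvature is $K$.
$$\begin{aligned}
E_1&:=2\Omega^2\rho\delta\,\gamma^{-1}\operatorname{Ric}|_{TS^2}\\&\ =(D+\operatorname{tr}Y)X+(\mathcal L_\ell+\operatorname{tr}X)Y-4\Omega^2z^\sharp\otimes z+\epsilon^2(2\Omega^2K-4\Omega\,k^{-1}\operatorname{Hess}\Omega),\\
E_2&:=-\rho\delta\operatorname{Ric}(N,L)\\&\ =(D\ell+\ell D)\omega+\tfrac12(D\operatorname{tr}X+\ell\operatorname{tr}Y)+\operatorname{tr}(XY)+4\Omega^2|z|^2-\epsilon^2\Delta\Omega^2,\\
E_3&:=-\epsilon\delta\operatorname{Ric}(L,\cdot)=(\mathcal L_\ell+\operatorname{tr}X)z-\epsilon(\operatorname{div}X-d\operatorname{tr}X+\operatorname{tr}X\,d\omega-d\ell\omega),\\
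C_1&:=\epsilon\rho\operatorname{Ric}(N,\cdot)=(D-\tfrac12+\operatorname{tr}Y)z+\epsilon(\operatorname{div}Y-d\operatorname{tr}Y+\operatorname{tr}Y\,d\omega-dD\omega),\\
C_2&:=-\rho^2\operatorname{Ric}(N,N)=(D+1)\operatorname{tr}Y-2(D\omega)\operatorname{tr}Y+\operatorname{tr}(Y^2),\\
C_3&:=-\delta^2\operatorname{Ric}(L,L)=\ell\operatorname{tr}X-2(\ell\omega)\operatorname{tr}X+\operatorname{tr}(X^2).
\end{aligned}$$

Our unknown is $\phi=(\phi',V)$, where $\phi'=(F-1,S,\sigma)$ is defined by
$$k=Fh,\qquad h=\mathring\gamma e^S,\qquad \Omega^2=F^{-1/2}e^\sigma .$$
Define $P(\phi)=(P',P_V)$, with $P'=(P_F,P_S,P_\sigma)$, by
$$P_F=\tfrac12F\operatorname{tr}E_1,\qquad \frac{\partial h}{\partial S}P_S=h\hat E_1,\qquad P_\sigma=E_2-\tfrac14\operatorname{tr}E_1,\qquad P_V=4\Omega^2k^{-1}E_3,$$
where $\hat E_1$ is the tracefree part of $E_1$. Thus $P$ is an invertible linear combination of $E_1,E_2,E_3$. Let $P_0$ be the operator obtained from $P$ by setting $\epsilon=0$.

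**Lemma 2.1.**

(a) *If $V=0$, then $P_0(\phi)=0$ is the system*
$$(D-2)F_v=0,\qquad \nabla_Dh_v+\Big(\frac{DF}{2F}-1\Big)h_v+\frac{F_v}{2F}Dh=0,\qquad D\sigma_v+\tfrac12\langle h_v,Dh\rangle=0.\tag{2.1}$$

(b) *We have $P(\phi)=(D-\mathsf c)\partial_v\phi-Q$, with $\mathsf c=\operatorname{diag}(2,1,0,-\frac12)$. Here $Q$ is a polynomial in*
$$\epsilon,\quad V,\quad D\phi,\quad \partial_v\phi,\quad \epsilon\partial_\theta\phi,\quad \epsilon\partial_\theta D\phi,\quad \epsilon\partial_\theta\partial_v\phi,\quad \epsilon^2\partial_\theta^2\phi,$$
*with coefficients smooth in $(\phi',\theta)$. It vanishes to second order in $\epsilon$ and the jet of $\phi$ jointly.*

(c) *Give $\epsilon$ and $V$ weight $1$, $\partial_v$ weight $2$, and $\phi',D,\partial_\theta$ weight $0$. Every term of $P'$ has weight $2$, and every term of $P_V$ has weight $3$.*

(d) *$P_V$ contains no $D$-derivative of $\phi'$. It is affine in $DV$, and $\partial_\theta DV$ occurs in it only multiplied by $V$. For given $V$, $P'$ is affine in $D\phi'$, and $\partial_\theta D\phi'$ occurs in it only multiplied by $V$.*

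(e) *$P'$ contains neither $\partial_vV$ nor $\partial_\theta\partial_v\phi$, and $P_V$ does not contain $\partial_\theta\partial_vV$.*

*Proof.* For (a), put $R=\rho^2F$. Then $2X=R_v/R+h^{-1}h_v$ and $2Y=DR/R+h^{-1}Dh$. Since $D(h^{-1}h_v)+\partial_v(h^{-1}Dh)=2h^{-1}\nabla_Dh_v$, we obtain
$$E_1=\frac{DR_v}{R}+h^{-1}\Big(\nabla_Dh_v+\frac{DR}{2R}h_v+\frac{R_v}{2R}Dh\Big),\qquad E_2=D\sigma_v+\frac{DR_v}{2R}+\frac12\langle h_v,Dh\rangle,$$
and $E_3=0$. Now use $D\rho=-\rho$.

At $\epsilon=0$, the field $V$ enters $E_1$ and $E_2$ quadratically, and $E_3=(\partial_v+\operatorname{tr}X)z$. Together with (a), this gives the linear part in (b). The remaining assertions are read off from the formulas for $E_1,E_2,E_3$. For (c), note that $\ell,X,Y,z$ have weights $2,2,0,1$. ∎

## 3. Continuation as a formal series

### 3.1 Reduction to simpler equations

We first express the data in terms of $\phi$. On $\mathbf{lf}$ they give $S=\omega=0$. The equation $C_2=0$ then says that $\rho\sqrt F$ is affine in $u$, so the corner conditions give $F=1$. Next, $C_1=0$ gives $z=0$, and hence $V=0$.

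On $\mathbf{rf}$ the data give $S=\eta T$, $\omega=0$ and $V=0$. There $C_3=0$ says that $\Phi=\sqrt F$ solves
$$\Phi_{vv}=-\tfrac14|\partial_v(\mathring\gamma e^{\eta T})|^2\,\Phi,\qquad \Phi|_{v=0}=1,\qquad \Phi_v|_{v=0}=\eta^2 .\tag{3.1}$$
In particular $\Phi^2=1+\eta^2(2v-J)+O(\eta^3)$.

These steps are reversible. So the data, together with $C_1=C_2=0$ on $\mathbf{lf}$ and $C_3=0$ on $\mathbf{rf}$, are equivalent to
$$\phi|_{\mathbf{lf}}=0,\qquad \phi|_{\mathbf{rf}}=\phi^{\mathbf{rf}}:=(\Phi^2-1,\ \eta T,\ \log\Phi,\ 0).\tag{3.2}$$

The following proposition is proved in Section 4.

**Proposition 3.1.** *On $\mathbf{if}$, where $D=\eta\partial_\eta$, the equation $P_0(\phi^0)=0$ has a smooth solution with*
$$F=1-\eta^2J,\qquad V=0,\qquad \phi^0|_{v=0}=0,\qquad \phi^0=\eta(0,T,0,0)+O(\eta^2).$$

The rest of this section proves:

**Proposition 3.2.** *Near the four faces there is a log-smooth $\phi$, with $F>0$ and satisfying (3.2), such that $P(\phi)$ vanishes rapidly at the four faces. It is unique to infinite order at these faces, and $\phi|_{\mathbf{if}}=\phi^0$.*

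To prove rapid vanishing at a face, we will show that the first possibly nonzero coefficient of the expansion is zero. At $\mathbf{if}$ this coefficient is a polynomial in $\log\xi$. We treat it as a vector, on which $D$ acts as $\eta\partial_\eta$ plus a constant matrix. We will also use the following fact:

($*$) If $\eta\partial_\eta f=a(\eta)f$ with $a$ locally bounded, and $f$ vanishes rapidly at $\eta=0$, then $f=0$.

Indeed, Gronwall's inequality gives $|f(\eta)|\le(\eta/\eta_0)^C|f(\eta_0)|$ for $\eta_0<\eta$, and we let $\eta_0\to0$.

*Proof of Theorem 1.* Any metric as in the theorem satisfies (3.2) and has $P(\phi)$ rapidly vanishing. So uniqueness follows from Proposition 3.2, as does the determinant formula. For existence, it remains to show that $C_1,C_2,C_3$ vanish rapidly for the $\phi$ of that proposition.

Write $\equiv$ for equality up to terms that vanish rapidly at the four faces. Since $P(\phi)\equiv0$,
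$$\operatorname{Ric}\equiv du\otimes r_1+r_1\otimes du+r_2\,du^2+r_3\,d\underline u^2,\qquad r_1(N)=r_1(L)=0.$$
The right side is tracefree, so the contracted Bianchi identity gives $\operatorname{div}_g\operatorname{Ric}\equiv0$. The fields $\operatorname{grad}u=-L/2\Omega^2$ and $\operatorname{grad}\underline u=-N/2\Omega^2$ are geodesic, and
$$\operatorname{div}_g(du\otimes r_1+r_1\otimes du)=(\mathcal L_{\operatorname{grad}u}+\Box_g u)\,r_1+(\operatorname{div}_gr_1)\,du.$$
The sphere, $L$ and $N$ components of the Bianchi identity therefore give
$$(\mathcal L_\ell+\operatorname{tr}X)C_1\equiv0,\qquad (D+\operatorname{tr}Y)C_3\equiv0,\qquad\text{and, once } C_1\equiv0,\quad(\ell+\operatorname{tr}X)C_2\equiv0 .$$

Since $C_1=0$ on $\mathbf{lf}$, the first equation makes all its $v$-derivatives vanish there. On the other three faces $\epsilon V=0$. The leading coefficient of $C_1$ at each of them thus solves a homogeneous linear ODE in $v$ with zero data. Hence $C_1\equiv0$, and in the same way $C_2\equiv0$.

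Since $C_3=0$ on $\mathbf{rf}$, the second equation makes it vanish rapidly there. At $\mathbf{lf}$ and $\mathbf{bf}$, its leading coefficient solves a homogeneous linear ODE along $D$ with zero data at $\xi=1$, so it is zero. At $\mathbf{if}$, its leading coefficient now vanishes rapidly at $\eta=0$, and ($*$) applies. ∎

### 3.2 Expansion at bf and lf

**Lemma 3.3.** *There is a log-smooth $\phi$ on $M$ with $\phi|_{\mathbf{lf}}=0$ such that $P(\phi)$, $\phi|_{\mathbf{rf}}-\phi^{\mathbf{rf}}$ and $\phi|_{\mathbf{if}}-\phi^0$ all vanish rapidly at $\eta=0$ and at $v=0$.*

*Proof.* **The series.** We seek $\phi\sim\sum_{j\ge1}\eta^j\phi_j$. By Lemma 2.1(b), the coefficient $Q_j$ of $\eta^j$ in $Q$ depends only on $\phi_1,\dots,\phi_{j-1}$. Define $\phi_j$ for $\xi>0$ by the ODE
$$\big(j-\mathsf c-\tfrac12\xi\partial_\xi\big)\phi_j=\int_0^vQ_j\,dv,\qquad \phi_j|_{\xi=1}=\text{the coefficient of $\eta^j$ in }\phi^{\mathbf{rf}}.\tag{3.3}$$
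Then $\phi_j=0$ at $v=0$, and the series solves $P=0$.

Since $Q_1=0$, we have $\phi_1=(0,T,0,0)$. Thus $V=O(\eta^2)$, and $P_F=(D-2)F_v+2\epsilon^2+O(\eta^3)$. The first component of $\phi_2$ is therefore
$$F_2=2\xi^2v-J.\tag{3.4}$$

**Logarithms.** We claim that $\phi_j$ is a polynomial in $\xi$ and $\mu=\xi\log\xi$, of degree at most $j-1$ in $\mu$, with coefficients smooth in $(v,\theta)$. Assume this below order $j\ge2$. Each term of $Q_j$ has at least two factors, so $Q_j$ is such a polynomial, of degree at most $j-2$ in $\mu$.

Consider a component of (3.3) on which $\mathsf c$ has the value $c$, and put $n=2(j-c)$. The homogeneous solution is $\xi^n$, and $n$ is a nonnegative integer. A source $\xi^m\log^p\xi$ with $m\ne n$ has a particular solution equal to $\xi^m$ times a polynomial of degree $p$ in $\log\xi$. If $m=n$, a particular solution is a multiple of $\xi^n\log^{p+1}\xi$. Now $p+1\le j-1\le n$ unless $j=c=2$, and that case is (3.4). This proves the claim.

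**Vanishing in $v$.** Say that a function, or a series in $\eta$, has *degree $d$* if, for every $m$, its $m$-th $v$-derivative at $v=0$ is a polynomial in $\eta$ of degree at most $2m+d$. The following rules are immediate.

- Degrees add under multiplication, and $\epsilon$ has degree $1$.
- $\partial_v$ raises the degree by $2$ and $\int_0^v$ lowers it by $2$, while $D$ and $\partial_\theta$ preserve it.
- A smooth function of quantities that have degree $0$ and vanish at $v=0$ has degree $0$.

The tensors $\eta T$ and $\eta T_v$ have degrees $0$ and $1$. Repeated differentiation of (3.1) then shows that $\phi^{\mathbf{rf}}$ has degree $0$.

By Lemma 2.1(c), if $\phi'$ and $V$ have degrees $0$ and $1$, the corresponding parts of $Q$ have degrees $2$ and $3$. Solving (3.3) preserves the order of vanishing at $v=0$. By induction, the $\phi'$ and $V$ parts of each $\eta^j\phi_j$ have degrees $0$ and $1$. In particular, $\eta^j\phi_j$ is divisible by $(\eta^2v)^{\lfloor j/2\rfloor}$.

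**Summation.** As in Borel's lemma, if $c_j\to0$ fast enough, then
$$\phi=\sum_j\chi(\eta^2v/c_j)\,\eta^j\phi_j$$
converges in $C^\infty$ as a function of the independent variables $(\xi,\mu,v,\eta,\theta)$. Hence $\phi$ is log-smooth. Its Taylor series at $\eta=0$ and at $v=0$ are computed term by term, without the cutoffs.

By construction, $P(\phi)$ and $\phi|_{\mathbf{rf}}-\phi^{\mathbf{rf}}$ vanish rapidly at $\eta=0$. Their Taylor coefficients at $v=0$ are polynomials in $\eta$, so these coefficients are zero.

**Top order.** Let $\psi=\phi|_{\mathbf{if}}-\phi^0$. Then $\psi=O(\eta^2)$ and $\psi|_{v=0}=0$. Moreover, $P_0(\phi^0+\psi)-P_0(\phi^0)=P(\phi)|_{\mathbf{if}}$ vanishes rapidly at $\eta=0$ and $v=0$.

By Lemma 2.1(b), a leading term $\eta^j\psi_j$ satisfies $(j-\mathsf c)\partial_v\psi_j=0$. This forces $\psi_j=0$, except for the first component when $j=2$, which vanishes by (3.4). So $\psi$ vanishes rapidly at $\eta=0$.

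Since $P_0$ has no angular derivatives, the mean value theorem shows that the coefficient of a leading term $v^n\psi_n$, $n\geq1$, solves a homogeneous linear ODE in $\eta\partial_\eta$. It is zero by ($*$). ∎

### 3.3 Expansions at rf and if

*Proof of existence in Proposition 3.2.* We add to the $\phi$ of Lemma 3.3 corrections that vanish rapidly at $\eta v=0$. These leave the conclusions of that lemma intact.

First add $\chi(1-\xi)(\phi^{\mathbf{rf}}-\phi|_{\mathbf{rf}})$ and $\chi(\xi)(\phi^0-\phi|_{\mathbf{if}})$. Now (3.2) holds, $\phi|_{\mathbf{if}}=\phi^0$, and $P(\phi)=0$ on $\mathbf{if}$. Also $F>0$ on all four faces.

**The face rf.** Suppose $P(\phi)=O(u^{n-1})$ for some $n\ge1$. For $\psi=\psi(v,\eta,\theta)$ we have $D(u^n\psi)=nu^{n-1}\psi+O(u^n)$. Recall that $V=0$ on $\mathbf{rf}$.

By Lemma 2.1(d), adding $u^n\psi$ to $V$ changes $P_V$ by
$$nu^{n-1}(\partial_v\psi+a\psi)+O(u^n),\tag{3.5}$$
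with $a$ a smooth matrix, and changes $P'$ by $O(u^{n-1})$. We remove the leading coefficient of $P_V$ by solving this linear ODE with $\psi|_{v=0}=0$.

Next, adding $u^n\psi$ to $\phi'$ changes $P'$ by an expression of the form (3.5), and changes $P_V$ by $O(u^n)$. We remove the leading coefficient of $P'$ in the same way. The sources vanish rapidly at $\eta v=0$, so the solutions do too. Now $P(\phi)=O(u^n)$.

**The face if.** Suppose $P(\phi)=\xi^nf(\log\xi)+o(\xi^n)$ for some $n\ge1$. Add $\xi^n\psi(\log\xi)$, where $\psi$ is a polynomial of degree at most $\deg f$. This changes $f$ by the linearization of $P_0$ at $\phi^0$, applied to $\psi$, with $D$ acting as $\eta\partial_\eta-\frac12(n+\partial_{\log\xi})$. By Lemma 2.1(b), the change has the form
$$\eta\psi_{\eta v}-a_1\psi_v-a_2\,\eta\psi_\eta-a_3\psi,\tag{3.6}$$
with smooth matrices $a_i$. Since $f$ vanishes rapidly at $\eta v=0$, Lemma A.2 gives a $\psi$, vanishing rapidly there, that removes $f$.

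Sum the two sequences of corrections by Borel's lemma, with supports in $\{\xi\ge2/3\}$ and $\{\xi\le1/3\}$ respectively. The resulting $\phi$ is defined on a neighbourhood of the four faces. Let $W$ be the part of this neighbourhood where $F>0$. ∎

### 3.4 Uniqueness

*Proof of uniqueness in Proposition 3.2.* Let $\phi$ and $\phi+\psi$ be two solutions. Then $\psi=0$ on $\mathbf{lf}\cup\mathbf{rf}$. Moreover, the linear operator $\int_0^1dP_{\phi+s\psi}\,ds$, whose coefficients are log-smooth, sends $\psi$ to a rapidly vanishing section. Consider the leading coefficient of $\psi$ at each face.

- At $\mathbf{rf}$, by (3.5), first its $V$ part and then its $\phi'$ part solves a homogeneous linear ODE in $v$ with zero data.
- At $\mathbf{lf}$, by Lemma 2.1(e), first its $\phi'$ part and then its $V$ part solves a homogeneous linear ODE along $D$, with zero data at $\xi=1$.
- At $\mathbf{bf}$, angular derivatives drop out. It solves a homogeneous linear Goursat problem in $(\xi,v)$ for $\xi>0$, with zero data on $\xi=1$ and $v=0$. Lemma A.1 applies.
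- At $\mathbf{if}$, it is annihilated by an operator of the form (3.6). By the previous two cases it vanishes rapidly at $\eta v=0$, so Lemma A.2 applies.

In each case the coefficient is zero. ∎

## 4. Top order at if

*Proof of Proposition 3.1.* Take $V=0$ and $F=1-\eta^2J$, which solves the first equation of (2.1). Write $S=\eta y$, and let $\Gamma_S$ be the Christoffel symbols of $\mathbb H$ in the coordinates $S$. Dividing the second equation by $\eta^2$ gives the regular Goursat problem
$$y_{\eta v}+\Gamma_{\eta y}(y+\eta y_\eta,\ y_v)-\frac{\eta J}{F}y_v-\frac{\eta J_v}{2F}(y+\eta y_\eta)=0,\qquad y|_{\eta=0}=T,\quad y|_{v=0}=0 .\tag{4.1}$$
Since $F$ is nonincreasing in $\eta$ and $v$, the face $\mathbf{if}$ is covered by compact boxes $[0,\eta_0]\times[0,v_0]\times U$ contained in it. By Lemma A.1, it suffices to bound $y,y_\eta,y_v$ a priori on such a box.

Set $A=F^{1/2}h_v/\eta$ and $B=F^{1/2}h_\eta$. Since $\nabla_\eta h_v=\nabla_vh_\eta$, the second equation of (2.1) gives
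$$\nabla_\eta A=\frac{\eta J_v}{2F}B,\qquad \nabla_vB=\frac1FA,\qquad |A|\big|_{\eta=0}=|T_v|,\qquad B|_{v=0}=0.\tag{4.2}$$

Fix $(\eta,v,\theta)$, and let $F$ denote the value at this point, which is the minimum on $[0,\eta]\times[0,v]$. Let $\beta(r)=\max_{[0,\eta]}|B(\cdot,r)|$. Integrating (4.2) along its two directions gives, on this rectangle,
$$|A|\le|T_v|+\frac{\eta^2J_v}{4F}\beta,\qquad \beta(r)\le\frac1F\int_0^r\Big(|T_v|+\frac{\eta^2J_v}{4F}\beta\Big).$$
Since $\eta^2J=1-F$, Gronwall's inequality yields
$$|B|\le\frac1F\exp\Big(\frac{1-F}{4F^2}\Big)\int_0^v|T_v|.\tag{4.3}$$

Thus $A$ and $B$ are bounded, and $h$ stays in a compact subset of $\mathbb H$. It follows that $y+\eta y_\eta=S_\eta$, $y=S/\eta$ and $y_v=S_v/\eta$ are bounded. Equation (4.1) now bounds $y_{\eta v}$, and integration from $v=0$ bounds $y_\eta$.

Finally, define $\sigma$ by $\sigma_{\eta v}=-\frac12\langle h_v,h_\eta\rangle$, with $\sigma=0$ on $\eta v=0$. Since $h_v=O(\eta)$, we have $\sigma=O(\eta^2)$. ∎

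## 5. Curvature blowup for very short pulses

### 5.1 Curvature blowup

Throughout this section $F,h,\Omega$ are those of $\phi^0$. Where $\eta>0$ and $J_v>0$, introduce null coordinates and normalized velocities by
$$s=-\eta^{-2},\qquad t=J,\qquad R=\eta^{-2}F=-s-t,\qquad p=Rh_t,\qquad q=Rh_s .$$
Then $p=R^{1/2}A/J_v$ and $q=\frac12\eta F^{1/2}B$, so (4.2) becomes
$$\nabla_s(R^{-1/2}p)=\tfrac12R^{-3/2}q,\qquad \nabla_t(R^{-1/2}q)=\tfrac12R^{-3/2}p.\tag{5.1}$$
Equivalently, $\nabla_sp=-\nabla_tq=(q-p)/2R$.

We need two propositions, proved in the next two subsections.

**Proposition 5.1.** *Let $\Lambda^2=\eta\Omega^2/2J_v$, and put*
$$a=(1-|p|^2)p-2R\nabla_tp,\qquad \underline a=(1-|q|^2)q-2R\nabla_sq.$$
*Then $\Lambda^4R$ is nonincreasing in $s$, and*
$$\tilde{\mathcal K}=\frac{12(1-\langle p,q\rangle)^2-12|p\wedge q|^2+4\langle a,\underline a\rangle}{16\,\eta^6\Lambda^4R^4}.\tag{5.2}$$

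**Proposition 5.2.** *Under the hypothesis of Theorem 2, $|p|\le\frac12$ and $|q|\le\frac12$ wherever $v>5v_1$, $\digamma>0$ and $J_v>0$.*

*Proof of Theorem 2.* At the given point $J>0$, and hence $J_v>0$. Fix a small $R_1>0$. From all nearby points of $\mathbf{if}$, the past-directed $s$-lines and $t$-lines reach $\{R=R_1\}$ within one compact subset of $\{\digamma>0,\ v>5v_1\}$. On that subset all quantities are bounded.

Commuting derivatives in (5.1) gives
$$\nabla_s(R^{-1/2}\nabla_tp)=R^{-5/2}\big(\tfrac14(q-p)+\operatorname{Rm}(q,p)p\big),$$
where $\operatorname{Rm}$ is the curvature of $\mathbb H$. By Proposition 5.2, the right side has norm at most $(\frac14+\frac18)R^{-5/2}$. Integrating from $R=R_1$ gives
$$R|\nabla_tp|\le\tfrac14+O(R^{3/2}).$$
The same argument, with $s$ and $t$ exchanged, applies to $\nabla_sq$. Hence $|a|,|\underline a|\le1+O(R^{3/2})$.

Also $|\langle p,q\rangle|\le\frac14$ and $|p\wedge q|\le\frac14$. The numerator in (5.2) is therefore at least
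$$12\cdot\tfrac9{16}-12\cdot\tfrac1{16}-4-O(R^{3/2})=2-O(R^{3/2}).$$
Finally, $\Lambda^4R$ is bounded above by its value on $\{R=R_1\}$. Thus $\tilde{\mathcal K}\gtrsim R^{-3}$ for small $R$, and $R=\digamma/4\eta^2$.

A short-pulse metric defined across the point would have $\xi^{12}\mathcal K$ bounded there, in whatever gauge. So no such continuation exists. ∎

### 5.2 Analyzing the Kretschmann scalar

*Proof of Proposition 5.1.* Write $g=w\bar g$ with $w=\xi^6\eta^2$. In the frame $D,\partial_v,\epsilon\partial_{\theta^a}$, the only nonzero bracket is $[D,\epsilon\partial_{\theta^a}]=\frac12\epsilon\partial_{\theta^a}$. The only nonzero frame derivative of $\log w$ is $D\log w=-1$. By the Koszul formula, $w^{-1}\operatorname{Riem}(g)$ is a universal function of these constants and of the frame derivatives, up to order two, of $\bar g$. At $\xi=0$ the angular frame derivatives vanish and $D$ acts as $\eta\partial_\eta$.

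For fixed $\theta$, consider the plane-symmetric metric
$$g_\theta=-4\Omega^2\eta^{-2}d\eta\,dv+Rh=-4\Lambda^2ds\,dt+Rh$$
on the product of the $(\eta,v)$ domain with $T_\theta S^2\cong\mathbb R^2_x$. With the frame $\eta\partial_\eta,\partial_v,\eta^{1/2}\partial_{x^a}$ and the weight $w=\eta^{-1}$, it has exactly the same constants and frame derivatives. Hence $g_\theta$ is Ricci-flat, by Theorem 1, and $\tilde{\mathcal K}=\eta^{-6}\mathcal K(g_\theta)$.

Take $e_3=\partial_s/\Lambda$, $e_4=\partial_t/\Lambda$, and an orthonormal frame $e_1,e_2$ of the planes. The reflection $x\mapsto-x$ kills the curvature components with an odd number of plane indices. Put $\alpha_{ij}=R_{i4j4}$ and $\underline\alpha_{ij}=R_{i3j3}$, with the convention that $R_{1212}$ is the sectional curvature. For a Ricci-flat metric, contracting the remaining components gives
$$\mathcal K=12R_{1212}^2-3R_{1234}^2+2\alpha\cdot\underline\alpha.\tag{5.3}$$

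The second fundamental forms of the planes along $\partial_t$ and $\partial_s$ are the endomorphisms
$$Z=\frac{h^{-1}p-1}{2R},\qquad \underline Z=\frac{h^{-1}q-1}{2R}.$$
Let $m=(2\Lambda R)^{-2}$. The planes and their normal bundles are flat, so the Gauss and Ricci equations give
$$R_{1212}=m(1-\langle p,q\rangle),\qquad |R_{1234}|=2m|p\wedge q|.$$
The Riccati equation along $\partial_t$ gives $\alpha$, as an endomorphism:
$$\alpha=-\Lambda^{-2}\big(Z_t+Z^2-2(\log\Lambda)_tZ\big).$$
Here $(h^{-1}p)^2=|p|^2$ and $\partial_t(h^{-1}p)=h^{-1}\nabla_tp$. So $\operatorname{tr}\alpha=0$ says that $(\log\Lambda)_t=(1-|p|^2)/4R$, and then $\alpha=m\,h^{-1}a$.

Symmetrically, $(\log\Lambda)_s=(1-|q|^2)/4R$ and $\underline\alpha=m\,h^{-1}\underline a$. Thus $\partial_s\log(\Lambda^4R)=-|q|^2/R\le0$. Substituting $\alpha\cdot\underline\alpha=2m^2\langle a,\underline a\rangle$ into (5.3) gives (5.2). ∎

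### 5.3 The maximum principle

*Proof of Proposition 5.2.* Fix such a point $(\eta,v,\theta)$, and let $\mathcal E=\mathbf E(1,\theta)>0$. We work on the rectangle $[0,\eta]\times[v_1,v]$, on which $T_v=0$ and $J_v=\mathcal E/2$.

We first estimate $q$ on the side $v=v_1$. Since $J(v)>2v_1\mathcal E$ and $\eta^2J(v)<1$, we have $\eta^2v_1\mathcal E<\frac12$. Since $J(v_1)\le v_1\mathcal E/2$, it follows that $F\ge\frac34$ on this side. By Cauchy–Schwarz, $\int_0^{v_1}|T_v|\le\sqrt{v_1\mathcal E}$. Hence (4.3) gives, on this side,
$$|q|=\tfrac12\eta F^{1/2}|B|\le\tfrac12\sqrt{\tfrac12}\sqrt{\tfrac43}\;e^{1/9}=\frac{e^{1/9}}{\sqrt6}<\frac12 .$$

The field $q$ is continuous up to $\eta=0$, where it vanishes. Let $\lambda$ be the maximum of $|q|$ on the rectangle. At $\eta=0$ we have $R^{-1/2}p=A/J_v=0$, because $T_v=0$. Integrating the first equation of (5.1) from $s=-\infty$ gives
$$R^{-1/2}|p|\le\lambda\int_{-\infty}^s\tfrac12R^{-3/2}\,ds=\lambda R^{-1/2}.$$
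So $|p|\le\lambda$ on the rectangle.

If $\lambda>0$, take a point where $|q|=\lambda$, and integrate the second equation of (5.1) from $v=v_1$ to that point. With $\tau=(R/R|_{v=v_1})^{1/2}\in(0,1]$, this gives
$$\lambda\le\tfrac12\tau+(1-\tau)\lambda .$$
Therefore $\lambda\le\frac12$. ∎

**Remark 5.3.** Some hypothesis on $T$ is needed in Theorem 2. Take $T=vT_0(\theta)$, where $T_0$ has eigenvalues $\pm2c$, so that $J=c^2v^2$. With $r=1/\eta$, the metric
$$4\,dr\,dv+(r+cv)^2dx_1^2+(r-cv)^2dx_2^2$$
is flat, as the coordinates $r\pm cv$ show. It has the data prescribed in Section 4, so it equals $g_\theta$ by uniqueness. Thus $\tilde{\mathcal K}$ is identically zero. The conjecture in [7, §1.2], that $\tilde{\mathcal K}$ is unbounded for all nontrivial data, must exclude such tensors.

## Appendix A. The Goursat problem

We work on a compact box $[0,\eta_0]\times[0,v_0]\times U$. The variable $\theta\in U$ is a parameter, and bundles are trivialized over $U$. The first lemma is classical [5, Chapter V].

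**Lemma A.1.** *Consider the system $y_{\eta v}=G(\eta,v,\theta,y,y_\eta,y_v)$, with $G$ smooth and with smooth compatible data on $\eta v=0$. Smooth solutions are unique. If $(y,y_\eta,y_v)$ obeys a fixed a priori bound on every subrectangle with corner at the origin, then there is a solution on the whole box, smooth in $(\eta,v,\theta)$.*

For existence, cut $G$ off outside a ball larger than the a priori bound. Picard iteration then converges on the whole box. Applying the bound on expanding subrectangles shows that the cutoff is never reached.

**Lemma A.2.** *Let $a_1,a_2,a_3$ be smooth matrices on $\mathbf{if}$, and let $f$ be smooth and vanish rapidly at $\eta v=0$. Then*
$$\eta\psi_{\eta v}=a_1\psi_v+a_2\,\eta\psi_\eta+a_3\psi+f$$
*has exactly one smooth solution on $\mathbf{if}$ that vanishes rapidly at $\eta v=0$.*

*Proof.* It suffices to work on a box, since uniqueness lets us patch. On rapidly vanishing functions, $\eta\partial_\eta$ and $v\partial_v$ have the inverses
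$$I_1w=\int_0^1w(r\eta,v)\,\frac{dr}r,\qquad I_2w=\int_0^1w(\eta,rv)\,\frac{dr}r .$$
With $\psi=I_1I_2w$, the equation becomes
$$w=(a_1I_1+va_2I_2+va_3I_1I_2)\,w+vf.$$

Let $\|w\|_{m,n}$ be the supremum of $(\eta v)^{-n}$ times the derivatives of $w$ of order at most $m$ along $\eta\partial_\eta,v\partial_v,\partial_\theta$. The operators $I_1,I_2$ commute with these fields, so they have norm at most $1/n$. Multiplication by a smooth matrix is bounded independently of $n$.

Thus, for each $m$, the operator in parentheses has norm at most $\frac12$ once $n$ is large. This gives uniqueness. It also shows that the Neumann series, which does not depend on $m$ or $n$, converges in every one of these norms. Its sum is therefore smooth and vanishes rapidly at $\eta v=0$. ∎
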